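# A short proof of the continuity principle for Hausdorff limits of analytic sets

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ivashkovich proved that if compact analytic sets with boundary in a domain $D$ of a Stein manifold converge in the Hausdorff topology to an analytic set of the same dimension with boundary in $D$, then the limit lifts to the envelope of holomorphy of $D$. We give a one-page proof. We take an arbitrary subsequential limit in the envelope and identify it by a single local projection. As complements, we give short proofs that the lift is single-valued in at least half the ambient dimension and that Gromov-continuous families of curves lift. We also show that the solution of the Levi problem is not needed.

## 1. Introduction

Let $X$ be a Stein manifold of dimension $n$ and let $D\subset X$ be a domain. Let $(\widehat D,\pi)$ be its envelope of holomorphy and $i:D\to\widehat D$ the canonical inclusion. Thus $\pi:\widehat D\to X$ is locally biholomorphic, $\pi\circ i=\mathrm{id}_D$, and $i(D)$ is open.

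As in [Iv], a *compact analytic set with boundary* in a manifold $M$ is a closed analytic subset $C$ of some open set $U\Subset M$. Its boundary is the compact set
$$\partial C=\overline C\cap\partial U=\overline C\setminus C.$$
No regularity of $\partial C$ is assumed. We write $(C_k,\partial C_k)\to(C_0,\partial C_0)$ if $\overline{C_k}\to\overline{C_0}$ and $\partial C_k\to\partial C_0$ in the Hausdorff metric.

The following is the main theorem of Ivashkovich's paper [Iv, Theorem 1], with the lift and its boundary made explicit.

**Theorem A.** *Let $1\le q<n$. Let $C_k$, $k\ge1$, be compact analytic sets with boundary in $D$, and let $C_0$ be one in $X$, all of pure dimension $q$. Suppose that $(C_k,\partial C_k)\to(C_0,\partial C_0)$ and $\partial C_0\subset D$. Let $\widehat C_0$ be the union of the irreducible components of $\pi^{-1}(C_0)$ that meet $i(D)$. Then:*

*(a) $\widehat C_0$ is a compact analytic set with boundary in $\widehat D$, of pure dimension $q$, and $\partial\widehat C_0=i(\partial C_0)$.*

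*(b) The map $\pi:\widehat C_0\to C_0$ is proper and surjective. It is one-to-one over $C_0\cap D$, and in particular near the boundary.*

*(c) $(i(C_k),i(\partial C_k))\to(\widehat C_0,\partial\widehat C_0)$.*

### Previous work

The classical Kontinuitätssatz of Behnke [Be] and Behnke–Sommer [BS] concerns limits of manifolds with boundary. Chirka and Stout [CS] treated holomorphic chains converging as currents; see [Iv, §4] for the scope of their argument. Theorem A assumes only Hausdorff convergence. The volumes of the $C_k$ may be unbounded, so Bishop's compactness theorem does not apply.

The only earlier proof of Theorem A that I know is the seven-step proof in [Iv, §3]. It first extends functions to polydiscs by Cauchy estimates and realizes points of $\widehat D$ as characters of $\mathcal O(D)$. Its key lemma approximates paths in $\pi^{-1}(C_0)$ by paths in $i(C_k)$. That lemma uses real-analytic perturbation, Siu's Stein neighbourhood theorem, and continuation along paths in branched covers. Properness, the description of the boundary and convergence are then derived from it one at a time. Finally, a general Stein manifold is reduced to $\mathbb C^N$ by an embedding and a retraction.

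### What is new

The contribution is the proof in Section 3, which reverses the order of the argument. We start with any subsequential limit $A$ of the sets $i(\overline{C_k})$. It is automatically compact, projects onto $\overline{C_0}$, and is single-sheeted over $D$. Thus properness, surjectivity and the boundary behaviour come for free, and it only remains to identify $A$. This takes one local argument in a polydisc.

The proof uses no paths, Cauchy estimates, characters, Stein neighbourhoods or embeddings, and it treats all Stein manifolds at once. The description of the lift as a union of components is Ivashkovich's. The local projection argument is a standard device for limits of analytic sets; compare [Ch] and [TW]. No result of [Iv] is used.

Section 4 contains three complements, none of which is needed for the proof of Theorem A.

## 2. Standard facts

We use the following textbook facts. For (F2)–(F4) see [Ch, §§3, 5, 6].

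**(F1) Holomorphic convexity** ([Ro], after Oka and Docquier–Grauert). For every compact $K\subset D$, the hull
$$L=\Big\{y\in\widehat D:\ |f(y)|\le\max_{i(K)}|f|\ \text{ for all } f\in\mathcal O(\widehat D)\Big\}$$
is compact.

This fact is also used in [Iv, §3, Steps 4 and 6]. Section 4.3 shows how to do without it.

**(F2) Maximum principle.** In a manifold with a locally biholomorphic map to a Stein manifold, every compact analytic subset is finite. If $C$ is a compact analytic set with boundary in $X$, of pure positive dimension, then $\max_{\overline C}|f|=\max_{\partial C}|f|$ for every $f$ holomorphic near $\overline C$.

**(F3) Components.** Let $Z$ be an analytic set of pure dimension $q$. Then $\operatorname{Sing}Z$ is analytic of dimension less than $q$. The irreducible components of $Z$ are the closures in $Z$ of the connected components of $\operatorname{Reg}Z$. They form a locally finite family, so any union of them is analytic of pure dimension $q$.

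**(F4) Projections.** If $S$ is an analytic subset of a polydisc $P'\times P''$ with no limit points on $P'\times\partial P''$, then its projection to $P'$ is an analytic subset of $P'$ of the same dimension as $S$.

If $Z$ is analytic of pure dimension $q$ in an $n$-manifold, then every $a\in Z$ is the centre of arbitrarily small coordinate polydiscs $P=P'\times P''\subset\mathbb C^q\times\mathbb C^{n-q}$ with
$$Z\cap(\overline{P'}\times\partial P'')=\varnothing .$$
If $a$ is a regular point, we may also arrange that $Z\cap P=P'\times\{0\}$.

Finally, the nonempty compact subsets of a compact metric space form a compact space in the Hausdorff metric.

## 3. Proof of Theorem A

Put
$$A_k=i(\overline{C_k})\quad(k\ge1),\qquad \Omega=\widehat D\setminus\pi^{-1}(\partial C_0),\qquad Z=\pi^{-1}(C_0).$$
Then $Z$ is a closed analytic subset of $\Omega$ of pure dimension $q$.

**Step 1. Take a limit.** Since $\partial C_k\to\partial C_0$, the set $K=\bigcup_{k\ge0}\partial C_k$ is a compact subset of $D$. By (F2), every $A_k$ lies in the hull $L$ of $i(K)$, which is compact by (F1). So every subsequence of $(A_k)$ has a convergent subsequence. Let $A$ be the limit of any convergent subsequence, and let $k$ run through that subsequence. Then
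$$\pi(A)=\overline{C_0},\qquad A\cap\pi^{-1}(D)=i(\overline{C_0}\cap D).\tag{1}$$

The first equality holds because $\pi$ is continuous. For the second, write $a\in A$ as $\lim i(x_k)$ with $x_k\in\overline{C_k}$. Then $x_k\to\pi(a)$. If $\pi(a)\in D$, continuity of $i$ gives $a=i(\pi(a))$. This proves "$\subset$", and "$\supset$" then follows from the first equality.

In particular, $A\cap\Omega=A\cap Z$ and $A\setminus\Omega=i(\partial C_0)$.

**Step 2. $A\cap Z$ is a union of irreducible components of $Z$.** Let $a\in A\cap Z$, and choose a polydisc $P=P'\times P''\Subset\Omega$ about $a$ as in (F4). The set $A$ meets $P$ and misses the compact set $\Gamma=\overline{P'}\times\partial P''$. Hence so does $A_k$ for large $k$. Also $i(\partial C_k)$ misses $\overline P$ for large $k$, because $\partial C_k\to\partial C_0$.

So $A_k\cap P$ is a nonempty analytic subset of $P$ of dimension $q$. By (F4) it projects onto all of $P'$. Letting $k\to\infty$, we see that $A$ meets every compact fibre $\{z'\}\times\overline{P''}$ with $z'\in P'$. Since $A$ misses $\Gamma$,
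$$A\cap P\ \text{ projects onto }\ P'.\tag{2}$$
This has two consequences.

- If $a\in\operatorname{Reg}Z$, then $A\cap P\subset Z\cap P=P'\times\{0\}$, and (2) forces equality. So $A\cap\operatorname{Reg}Z$ is open in $\operatorname{Reg}Z$. It is also closed there, so it is a union of connected components of $\operatorname{Reg}Z$.
- For any $a$, (2) shows that $A\cap P\not\subset\operatorname{Sing}Z$, because by (F4) the projection of $P\cap\operatorname{Sing}Z$ has dimension less than $q$. Since $P$ is arbitrarily small, $A\cap\operatorname{Reg}Z$ is dense in $A\cap Z$.

The claim now follows from (F3).

**Step 3. An irreducible component $E$ of $Z$ lies in $A$ if and only if it meets $i(D)$.** Suppose that $E$ meets the open set $i(D)$. Then so does the connected component $R$ of $\operatorname{Reg}Z$ that is dense in $E$. By (1), $Z\cap i(D)\subset A$, so $R$ meets $A$. By Step 2, $R\subset A$, and hence $E\subset A$.

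Conversely, suppose that $E\subset A$. The set $E$ is closed in $\Omega$, and it is not compact, by (F2). Since $A$ is compact, $E$ has a limit point in $A\setminus\Omega=i(\partial C_0)$. Therefore $E$ meets the open set $i(D)$.

**Conclusion.** Steps 1–3 give
$$A\cap Z=\widehat C_0,\qquad A=\widehat C_0\sqcup i(\partial C_0).$$
Thus $A$ does not depend on the subsequence, and the whole sequence $A_k$ converges to $A$.

The set $\widehat C_0$ contains $i(C_0\cap D)$, which accumulates at every point of $i(\partial C_0)$. So the closure of $\widehat C_0$ is $A$. If $V\Subset\widehat D$ is an open neighbourhood of $A$, then by (F3) $\widehat C_0$ is a closed analytic subset of $V\cap\Omega$ of pure dimension $q$. Its boundary is $A\setminus\widehat C_0=i(\partial C_0)$. This proves (a). It also proves (c), since $i(\partial C_k)\to i(\partial C_0)$ by continuity of $i$.

For compact $Q\subset C_0$, the set $\widehat C_0\cap\pi^{-1}(Q)=A\cap\pi^{-1}(Q)$ is compact. So $\pi:\widehat C_0\to C_0$ is proper, and the rest of (b) is (1). ∎

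**Remark.** By Step 3, every component of $\widehat C_0$ accumulates on $i(\partial C_0)$. So in the definition of $\widehat C_0$ one may replace $D$ by any open neighbourhood $W_0\subset D$ of $\partial C_0$. This is the description given in [Iv].

## 4. Complements

### 4.1. Single-valuedness of the lift

The second assertion below is [Iv, Proposition 1].

**Proposition B.** *In Theorem A, the map $\pi:\widehat C_0\to C_0$ is injective outside a finite set. If $2q\ge n$, it is an isomorphism.*

*Proof.* Keep the notation of Section 3, and let
$$T=\{(a,b)\in A\times A:\ a\ne b,\ \pi(a)=\pi(b)\}.$$
This set is compact, because $\pi$ is locally injective. By (1) it lies in $\widehat C_0\times\widehat C_0$. Near each of its points it is cut out of $\widehat C_0\times\widehat C_0$ by the equation $\pi(a)=\pi(b)$. So $T$ is a compact analytic subset of $\widehat D\times\widehat D$, and it is finite by (F2).

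Suppose that $2q\ge n$ and $(a,b)\in T$. One chart of $X$ centred at $\pi(a)$ gives coordinates $z$ and $w$ on disjoint neighbourhoods of $a$ and $b$. Use $(z-w,w)$ as coordinates near $(a,b)$.

Since $T$ is finite, the origin is isolated in $(A\times A)\cap\{z-w=0\}$. Choosing first $P''$ and then $P'$ small, we obtain a polydisc $P=P'\times P''\Subset\Omega\times\Omega$, with $P',P''\subset\mathbb C^n$ centred at $0$, such that $A\times A$ misses $\overline{P'}\times\partial P''$.

As in Step 2, for large $k$ the projection of $(A_k\times A_k)\cap P$ is an analytic subset of $P'$ of dimension $2q\ge n$. It must therefore be all of $P'$, and in particular it contains $0$. This gives two distinct points of $A_k\subset i(D)$ with the same image under $\pi$, which is impossible.

Hence $T$ is empty. A local biholomorphism that is injective on the compact set $A$ is injective on a neighbourhood of $A$. So $\pi:\widehat C_0\to C_0$ is an isomorphism. ∎

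### 4.2. Gromov-continuous families

In [Iv] the continuous principle is proved using the path-lifting machinery of the discrete one. It also follows directly from the classical method of lifting in steps of uniform size. That method is used for families of planar domains in [Bi, §3].

Let $\Sigma$ be a compact connected surface with nonempty boundary. For $t\in[0,1]$, let $S_t$ be a compact nodal curve, boundary included. Let $u_t:S_t\to X$ be continuous, and holomorphic off $\partial S_t$. A *parametrization* $\sigma_t:\Sigma\to S_t$ is a continuous surjection that collapses finitely many disjoint interior circles to the nodes, one circle for each node, and is a diffeomorphism elsewhere.

The family $(S_t,u_t)$ is *Gromov-continuous* [Iv, §4.2] if parametrizations can be chosen so that:

- **(G1)** $F(p,t)=u_t(\sigma_t(p))$ is continuous on $\Sigma\times[0,1]$.
- **(G2)** As $t\to\tau$, $F(\cdot,t)\to F(\cdot,\tau)$ smoothly on compact sets that avoid the circles collapsed by $\sigma_\tau$.
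- **(G3)** The pulled-back complex structures converge in the same sense, and do not vary near $\partial\Sigma$.

**Theorem C** ([Iv, Theorem 2]). *Let $(S_t,u_t)$ be Gromov-continuous, with $u_0(S_0)\subset D$ and $u_t(\partial S_t)\subset D$ for all $t$. Then there is a Gromov-continuous family $(S_t,\hat u_t)$ over $\widehat D$ with $\pi\circ\hat u_t=u_t$. Moreover, $\hat u_0=i\circ u_0$, and $\hat u_t=i\circ u_t$ on $\partial S_t$.*

Fix a complete Riemannian metric on $X$, with distance $d$ and open balls $B(x,r)$. A *section* will mean a holomorphic local right inverse of $\pi$.

**Lemma D.** *Let $K\subset D$ be compact and let $L$ be the hull of $i(K)$. There is $r>0$ such that $B(x,3r)\subset D$ for all $x\in K$, and through each $y\in L$ there is a section $s_y:B(\pi(y),3r)\to\widehat D$.*

*Proof.* By (F1), $L$ is covered by finitely many sets $s_j(B(x_j,\varepsilon_j))$, where $s_j$ is a section over $B(x_j,2\varepsilon_j)$. Take $3r$ smaller than every $\varepsilon_j$ and than $d(K,X\setminus D)$. ∎

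For $y\in L$ put $N(y)=s_y(\overline B(\pi(y),r))$. Two sections over a connected set that agree at one point coincide. Hence, for $y,y'\in L$,
$$y'\in N(y)\quad\Longrightarrow\quad s_{y'}=s_y\ \text{ on }\overline B(\pi(y'),r),\quad\text{and so}\quad y\in N(y').\tag{3}$$
Since $N(y)$ is a neighbourhood of $y$, it follows that
$$(y,x)\mapsto s_y(x)\ \text{ is continuous on }\ \{(y,x):y\in L,\ d(\pi(y),x)\le r\}.\tag{4}$$

*Proof of Theorem C.* Apply Lemma D to $K=F(\partial\Sigma\times[0,1])$. Choose $0=t_0<\dots<t_m=1$ such that $d(F(p,t),F(p,t_j))<r$ for all $p\in\Sigma$ and $t\in[t_j,t_{j+1}]$. We construct inductively a continuous lift $\widehat F(p,t)=\hat u_t(\sigma_t(p))$ of $F$, with $\hat u_t$ holomorphic and equal to $i\circ u_t$ on $\partial S_t$. Start with $\hat u_0=i\circ u_0$.

Suppose this has been done up to $t_j$. The maximum principle on the connected curve $S_{t_j}$ gives $\hat u_{t_j}(S_{t_j})\subset L$. So we may set
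$$\widehat F(p,t)=s_{\widehat F(p,t_j)}\big(F(p,t)\big),\qquad t\in[t_j,t_{j+1}].$$
This is continuous by (4). It equals $i(F(p,t))$ for $p\in\partial\Sigma$, because $s_{i(x)}=i$ for $x\in K$.

Each fibre of $\sigma_t$ is connected, and $\widehat F(\cdot,t)$ maps it into a fibre of $\pi$, which is discrete. Since $\sigma_t$ is a quotient map, $\widehat F(\cdot,t)=\hat u_t\circ\sigma_t$ for a continuous lift $\hat u_t$ of $u_t$. Such a lift is holomorphic wherever $u_t$ is. This completes the induction and proves (G1).

Locally on $\Sigma\times[0,1]$, the map $\widehat F$ is $F$ followed by a fixed section, which gives (G2). Condition (G3) does not involve the maps. ∎

One may also allow the convergence at $\tau$ to be expressed by other parametrizations $\sigma'_t$, with $u_t\sigma'_t\to u_\tau\sigma'_\tau$ uniformly. For $t$ near $\tau$ we then have
$$\hat u_t\sigma'_t(p)=s_{\hat u_\tau\sigma'_\tau(p)}\big(u_t\sigma'_t(p)\big),$$
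since both sides lift the same map and agree on $\partial\Sigma$. So the lifts converge in these parametrizations too.

### 4.3. Avoiding the Levi problem

Fact (F1) rests on the solution of the Levi problem. We used it only to prove Lemma D and, in Step 1, to place all the $A_k$ in one compact set. Here are direct proofs of both statements.

We use the construction of $\widehat D$ by germs of families of functions [Na, Ch. 6]. It gives at once the following property. Let $s$ be a germ of a section at a point of a connected open set $B\subset X$. If $f\circ s$ extends holomorphically to $B$ for every $f\in\mathcal O(\widehat D)$, then $s$ extends to a section over $B$.

Embed $X$ as a closed submanifold of some $\mathbb C^\nu$ and give it the induced Riemannian metric. Let $\rho$ be a holomorphic retraction of a neighbourhood of $X$ onto $X$ [GR, Chs. VII–VIII]. If $X=\mathbb C^n$, take $\rho=\mathrm{id}$.

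*Proof of Lemma D without (F1).* This is the Cartan–Thullen argument. Choose $r$ so that the closed polydiscs of radius $3r$ centred on $K$ lie in $\rho^{-1}(D)$. The polydisc of radius $3r$ about $x\in X$ contains $B(x,3r)$, so $B(x,3r)\subset D$ for $x\in K$.

For $f\in\mathcal O(\widehat D)$ and a multi-index $\alpha$, put
$$f_\alpha(y)=\tfrac1{\alpha!}\,\partial^\alpha(f\circ s\circ\rho)(\pi(y)),$$
where $s$ is the germ of the section through $y$. Then $f_\alpha\in\mathcal O(\widehat D)$. Cauchy's inequalities give $|f_\alpha|\le M_f(3r)^{-|\alpha|}$ on $i(K)$, with $M_f$ independent of $\alpha$. The same bound therefore holds on $L$. So for $y\in L$ the Taylor series of $f\circ s\circ\rho$ at $\pi(y)$ extends $f\circ s$ to $B(\pi(y),3r)$. Hence $s$ extends to this ball. ∎

Statements (3) and (4) follow as before.

*Proof that the $A_k$ lie in one compact set.* Let $K$ and $L$ be as in Step 1. The set $L$ is closed and contains every $A_k$. Define
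$$L_0=i(K),\qquad L_{m+1}=L\cap\bigcup_{y\in L_m}N(y).$$
These sets increase with $m$, and they are compact by (4) and induction.

The set $Q=\bigcup_{k\ge0}\overline{C_k}$ is compact. Let $M=\max_{x\in Q}|x|^2$, where $|\cdot|$ is the Euclidean norm. Choose $\delta>0$ such that $|x-x'|^2\ge\delta$ whenever $x,x'\in Q$ and $d(x,x')=r$.

We claim that for each $y\in A_k\setminus L_{m+1}$ there is $y'\in A_k\setminus L_m$ with
$$|\pi(y')|^2\ge|\pi(y)|^2+\delta .$$
By (3), $N(y)$ misses $L_m$, and hence misses $i(\partial C_k)$. Put $x=\pi(y)$. Then $Y=s_y^{-1}(A_k)\cap B(x,r)$ is a closed analytic subset of $B(x,r)$ of pure dimension $q$, and it contains $x$. Apply (F2) on $Y$ to the function $z\mapsto\exp\langle z-x,x\rangle$. This gives $x'\in\partial Y$ with $\operatorname{Re}\langle x'-x,x\rangle\ge0$.

The point $y'=s_y(x')$ lies in $A_k\cap N(y)$, so it is not in $L_m$. Moreover $x,x'\in Q$ and $d(x,x')=r$, so
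$$|x'|^2\ge|x|^2+|x'-x|^2\ge|x|^2+\delta .$$
This proves the claim.

Applying the claim $m$ times shows that if $A_k\not\subset L_m$, then $m\delta\le M$. So for $m>M/\delta$ all the $A_k$ lie in the compact set $L_m$. ∎

Thus Theorems A and C and Proposition B can be proved without the holomorphic convexity of $\widehat D$.
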